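# Spaces of geodesic triangulations in nonpositive curvature: global coordinates and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Rao, Wu and Zhu proved that the space of geodesic realizations of a simplicial triangulation of a closed orientable negatively curved surface is homeomorphic to a Euclidean space. We determine the diffeomorphism type of this space for every closed surface of nonpositive curvature, orientable or not, and we allow convex polygonal faces. For triangulations of surfaces of negative Euler characteristic we give explicit global coordinates, two at each vertex. We also show that the result fails just beyond nonpositive curvature. There are Anosov metrics without focal points, with arbitrarily small positive curvature, for which the space has arbitrarily many components.

## 1. Introduction

Let $M$ be a closed connected surface with a smooth metric $g$ of curvature $K$ and without conjugate points. Let $\Gamma$ be the deck group of the universal cover $\tilde M$.

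A *cellulation* is a finite cell decomposition $C$ of $M$ whose 1-skeleton lifts to a simple 3-connected graph $G\subset\tilde M$. The lifted faces are then bounded by cycles. Loops and multiple edges are allowed in $C$ itself. A *triangulation* is a cellulation whose lift is a simplicial complex; this includes all simplicial triangulations. We write $V$ for the vertex set of $C$ and $n=|V|$.

Consider the homeomorphisms of $M$ homotopic to the identity that take edges to constant-speed geodesics and lifted faces to strictly convex polygons. Let $X=X(C,g)$ be the space of their restrictions to the 1-skeleton, with the uniform topology. For a triangulation, $X$ is the usual space of all geodesic embeddings homotopic to the inclusion (Lemma 1).

### Previous results

Bloch, Connelly and Henderson [BCH] proved that the analogous space for a convex planar polygon is Euclidean. The problem for closed surfaces was posed in [CHHS]. The best previous results I know of all concern orientable surfaces.

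* For simplicial triangulations and $K\le0$, $X$ is nonempty (Colin de Verdière [CdV]).
* For simplicial triangulations and $K<0$, $X$ is contractible (Luo, Wu and Zhu [LWZ1]) and homeomorphic to $\mathbb R^{2n}$ (Luo, Rao, Wu and Zhu [LRWZ]). The homeomorphism comes from Stallings' theorem and is not explicit.
* For cellulations and $K\equiv-1$, Luo and Luo [LL] proved a Tutte embedding theorem, from which contractibility follows.
* For triangulations of flat tori, $X$ is homotopy equivalent to a torus (Erickson and Lin [EL]; Luo, Wu and Zhu [LWZ2]).

Cerf [Ce] has announced a solution for the round sphere, which we do not consider.

### New results

**Theorem A.** *Suppose $K\le0$, and let $C$ be any cellulation of $M$. Then $X(C,g)$ is diffeomorphic to*

* $\mathbb R^{2n}$ *if $\chi(M)<0$;*
* $S^1\times\mathbb R^{2n-1}$ *if $M$ is a Klein bottle;*
* $S^1\times S^1\times\mathbb R^{2n-2}$ *if $M$ is a torus.*

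For a vertex $i$ of degree $d$, number the outgoing edges cyclically. Given a point of $X$, let $v_{i,1},\dots,v_{i,d}$ be the initial velocities of these edges, parametrized by $[0,1]$.

**Theorem B.** *Suppose $K\le0$ and $\chi(M)<0$. Suppose also that every face has at most four sides, or that $K<0$. At every point of $X$ and every vertex $i$, the equation*
$$\sum_{k=1}^{d}\exp\Big(p_i'\cos\frac{2\pi k}{d}+p_i''\sin\frac{2\pi k}{d}\Big)\,v_{i,k}=0 \tag{1}$$
*has a unique solution $p_i=(p_i',p_i'')\in\mathbb R^2$. The map $P=(p_i)_{i\in V}:X\to\mathbb R^{2n}$ is a diffeomorphism.*

Changing the cyclic numbering changes $p_i$ by an orthogonal map. So $P$ linearizes the action on $X$ of any group of isometries preserving $C$, and the symmetric realizations also form a Euclidean space.

**Theorem C.** *The closed orientable surface of genus $\mathfrak g\ge2$ has a triangulation $T$ with $6\mathfrak g-6$ vertices, simplicial if $\mathfrak g\ge5$, with the following property. For every $\varepsilon>0$ there is a hyperbolic metric $g_0$ such that, for every $m$, every $C^1$-neighborhood of $g_0$ contains a smooth metric $g$ for which*

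1. $-1-\varepsilon\le K\le\varepsilon$;
2. *$g$ has no focal points and its geodesic flow is Anosov;*
3. *$X(T,g)$ has at least $m$ components.*

Theorem A removes three hypotheses from [LRWZ]: strictly negative curvature, orientability, and simpliciality. Theorem B is new even for simplicial triangulations of hyperbolic surfaces, and its proof does not use Stallings' theorem. Theorem C shows that $K\le0$ cannot be replaced by the absence of focal or conjugate points, even if one asks only for connectedness.

Parametrizing embeddings by directed weights follows [T, FG, LWZ1]. Other borrowed ideas are credited where they occur. We use standard facts on nonpositive curvature and Gromov hyperbolicity from [BH].

## 2. Equivariant maps

The cover $\tilde M$ is a plane, which we orient. Any two points are joined by a unique geodesic, depending smoothly on them. A *line* is a complete geodesic; it bounds two convex half-planes.

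Let $\mathcal A\cong\tilde M^n$ be the manifold of $\Gamma$-equivariant maps $i\mapsto x_i$ from the vertices of $G$ to $\tilde M$. We extend these maps geodesically over the edges. Let $\hat X\subset\mathcal A$ be defined by the following condition.

> $(*)$ For each edge $uv$ of $G$ we have $x_u\ne x_v$. The remaining vertices of one adjacent face lie strictly on one side of the line $x_ux_v$, and those of the other face lie strictly on the other side.

**Lemma 1.**

(a) *Each $x\in\hat X$ extends to an orientation-preserving equivariant homeomorphism of $\tilde M$ taking faces to strictly convex polygons.*

(b) *A map $x$ lies in $\hat X$ if and only if it takes each counterclockwise triple of vertices of each face to a positively oriented nondegenerate triangle. In particular, $\hat X$ is open.*

(c) *$X=\hat X/Z(\Gamma)$, where $Z(\Gamma)$ is the center of $\Gamma$.*

(d) *For a triangulation, every constant-speed geodesic embedding of the 1-skeleton homotopic to the inclusion belongs to $X$.*

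*Proof.* By $(*)$, each face boundary maps bijectively onto the boundary of a strictly convex polygon. Extend $x$ equivariantly by homeomorphisms on the faces. By $(*)$ again, the extension is a local homeomorphism away from the vertices, with constant orientation sign. Near each vertex it is a finite branched covering.

The extension is at bounded distance from the identity, so it is proper and has degree one. Hence it preserves orientation, a generic point has one preimage, and there is no branching. This proves (a), and (b) follows.

An equivariant homeomorphism descends to one homotopic to the identity, by the geodesic homotopy. Conversely, each element of $X$ has an equivariant lift, and two such lifts differ by a central deck transformation. Nearby elements have nearby lifts. This proves (c).

In (d), the equivariant lift embeds $G$, so no triangle is degenerate. Suppose adjacent triangles $uva$ and $uvb$ lie on the same side of $x_ux_v$. Since edges do not cross, one contains the other; say $x_b$ lies inside $x_ux_vx_a$. But $G-\{u,v,a\}$ is connected, and its image is unbounded and avoids the boundary of this triangle. This contradiction proves $(*)$. ∎

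Part (c) gives $X$ its smooth structure. If $\chi(M)<0$, the center is trivial and $X=\hat X$.

## 3. Balanced maps

In Sections 3–5 we assume $K\le0$. A *weight* $w$ is a positive function on the directed edges of $C$, lifted to $G$. Put $v_{ij}=\exp_{x_i}^{-1}x_j$. The map $x\in\mathcal A$ is *$w$-balanced* if
$$\sum_{j\sim i}w_{ij}v_{ij}=0\qquad\text{for every vertex }i\text{ of }G.$$
Write $\bar w_{ij}=w_{ij}/\sum_k w_{ik}$ for the normalized weights.

Let $b$ be the distance to a point or to a closed half-plane. It is convex, and smooth where it is positive. So a balanced map satisfies
$$b(x_i)\le\sum_{j\sim i}\bar w_{ij}\,b\big(\exp_{x_i}(tv_{ij})\big),\qquad 0\le t\le1. \tag{2}$$

The next proposition extends the embedding theorems of [CdV, LWZ1, LL]. Steps 2 and 3 follow the classical planarity proof of Tutte's theorem.

**Proposition 2.** *Every balanced map lies in $\hat X$.*

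*Proof.* Fix a line $L$. Let $V^+$ and $V^-$ be the sets of vertices of $G$ mapped into its two open half-planes, and let $V^0$ be the set mapped into $L$. By balance, a vertex of $V^0$ with a neighbor outside $V^0$ has neighbors in both $V^+$ and $V^-$.

*Step 1: $V^+$ and $V^-$ span infinite connected subgraphs.* By equivariance and cocompactness, $x$ is a quasi-isometry. Choose $D$ so that all edges have length at most $D$ and the vertex images are $D$-dense. In particular, $V^\pm$ are infinite. Choose integers $r(a)$ so that $d(x_i,x_j)\le a$ implies $d_G(i,j)\le r(a)$.

In the global Fermi coordinates $(s,y)$ along $L$, put $b=\max(y,0)$ and $\beta(i)=b(x_i)$. Let $\omega=\min\bar w_{ij}$.

We first show that $\beta$ is unbounded on each component $A$ of $V^+$. Suppose $\mu=\sup_A\beta<\infty$. Every neighbor $j$ of a vertex $i\in A$ has $\beta(j)\le\mu$, so (2) gives
$$\mu-\beta(j)\le(\mu-\beta(i))/\omega .$$
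Put $r=r(\mu+2D)$ and choose $i\in A$ with $\mu-\beta(i)<\mu\omega^r$. By induction, all vertices within graph distance $r$ of $i$ lie in $A$. Now move from $x_i$ a distance $\mu+D$ directly away from $L$, and choose $x_j$ within $D$ of the resulting point. Then $d_G(i,j)\le r$ and $\beta(j)>\mu$, a contradiction.

Next put $R=D+D\,r(2D+1)$. The images of two vertices with $\beta>R$ are joined by a curve in $\{y>R\}$. Divide it into steps of length at most $1$ and choose a vertex within $D$ of each division point. Consecutive chosen vertices are joined by paths of at most $r(2D+1)$ edges, and these paths lie in $V^+$. So $V^+$ is connected. The same argument applies to $V^-$.

*Step 2: no three vertices of a face lie in $V^0$.* Suppose three do. By 3-connectivity and Menger's theorem, there are three disjoint paths from them to $V^+\cup V^-$. Stop each path just before it first leaves $V^0$. Each truncated path is then adjacent to $V^+$, to $V^-$, and to a new vertex placed inside the face. This gives a $K_{3,3}$ minor in a planar graph, which is impossible.

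Since $L$ was arbitrary, no three vertices of a face have collinear images. In particular, no edge collapses.

*Step 3.* Let $uv$ be an edge with adjacent faces $f,f'$, and let $L$ be the line $x_ux_v$. By Step 2, the other vertices of $f$ and $f'$ lie outside $V^0$. Hence $u$ and $v$ both have neighbors in both $V^+$ and $V^-$.

Suppose vertices $a\in f$ and $a'\in f'$ both lie in $V^+$. Join them by a simple path in $V^+$. In the original planar embedding of $G$, close this path by an arc through $f$ and $f'$ that crosses $uv$ once. The resulting Jordan curve separates $u$ from $v$. But $u$ and $v$ are joined through $V^-$, a contradiction. The same holds with the signs exchanged, which proves $(*)$. ∎

## 4. Proof of Theorem B

The first lemma is a relative of Birch's theorem and its generalization in [CGS].

**Lemma 3.** *Let $a_k=(\cos\frac{2\pi k}d,\sin\frac{2\pi k}d)$. Let $v_1,\dots,v_d$ be nonzero vectors going once around the origin of a plane, with all cyclically consecutive angles in $(0,\pi)$. Then*
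$$F_v(p)=\sum_k e^{\langle p,a_k\rangle}v_k$$
*has exactly one zero $p\in\mathbb R^2$, and this zero depends smoothly on $v$.*

*Proof.* We may assume that the order is counterclockwise. Such tuples $v$ form a connected manifold $\mathcal S$. Let $\mathcal Z=\{(v,p):F_v(p)=0\}$.

We claim that $dF_v$ is invertible at each zero $p$. Put $u_k=e^{\langle p,a_k\rangle}v_k$. If the claim fails, some nonzero linear functional $\lambda$ satisfies $\sum\lambda(u_k)a_k=0$. Also $\sum\lambda(u_k)=0$. Thus $\sum\lambda(u_k)h(a_k)=0$ for every affine function $h$. The indices with $\lambda(u_k)>0$ form a nonempty proper cyclic interval. Choose $h$ positive at the corresponding $a_k$ and negative at the others. Then the sum is positive, a contradiction. So $\mathcal Z\to\mathcal S$ is a local diffeomorphism.

This map is also proper. Otherwise there is a sequence in $\mathcal Z$ along which $v$ converges in $\mathcal S$ and $|p|\to\infty$. A subsequence of the normalized coefficients converges to a probability vector supported on one index or two consecutive indices. This contradicts the linear independence of consecutive $v_k$.

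Hence $\mathcal Z\to\mathcal S$ is a covering. For $v_k=a_k$, the map $F_v$ is the gradient of a strictly convex function, and its only zero is $p=0$. So the covering has one sheet. ∎

Lemma 3 defines a smooth map $P:\hat X\to\mathbb R^{2n}$ for every cellulation. Let $w(p)$ be the weight given by the coefficients in (1). By Proposition 2,
$$P^{-1}(p)=\{x\in\mathcal A:\ x\text{ is }w(p)\text{-balanced}\}. \tag{3}$$

**Lemma 4.** *Suppose $\chi(M)<0$.*

(a) *A subset of $\mathcal A$ on which edge lengths are bounded is relatively compact.*

(b) *Let $(g_t)_{0\le t\le1}$ be a smooth family of nonpositively curved metrics, and let $\omega>0$. The maps that are balanced for some $g_t$ and some weight with all $\bar w_{ij}\ge\omega$ form a relatively compact subset of $\mathcal A$.*

*Proof.* (a) Fix a vertex $i$ of $G$ and finitely many generators $\gamma_a$ of $\Gamma$. The distances $d(x_i,\gamma_ax_i)$ are bounded. Write $x_i=\eta y$, with $\eta\in\Gamma$ and $y$ in a fixed compact set. Then the tuple $(\eta^{-1}\gamma_a\eta)_a$ takes finitely many values. It determines $\eta$, because $Z(\Gamma)$ is trivial. So $x_i$ stays bounded, and hence so does $x$.

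(b) The lifted metrics are uniformly bi-Lipschitz to the hyperbolic plane, so they are uniformly Gromov hyperbolic. By the four-point condition, there is a constant $c_1$ such that the midpoint $m$ of any segment $ab$ satisfies
$$d(o,m)\le\max\{d(o,a),d(o,b)\}-\tfrac12d(a,b)+c_1\qquad\text{for all }o.$$

Fix $z\in\mathcal A$, with edge lengths at most $c_0$ in all the metrics. For a balanced $x$, put
$$\rho_i=d(x_i,z_i),\qquad R=\max_i\rho_i,\qquad \ell_{ij}=d(x_i,x_j).$$
Suppose $\rho_i\ge R-a$. Apply (2) with $b=d(z_i,\cdot)$ and $t=\frac12$. Since $d(z_i,x_j)\le R+c_0$ for $j\sim i$, we get
$$R-a\le R+c_0+c_1-\tfrac12\sum_j\bar w_{ij}\ell_{ij}.$$
So every neighbor $j$ of $i$ satisfies
$$\ell_{ij}\le 2(a+c_0+c_1)/\omega,\qquad \rho_j\ge R-a-c_0-\ell_{ij}.$$
Start at a vertex with $\rho_i=R$ and iterate at most $n$ times. This bounds all edge lengths independently of $R$. Now apply (a). ∎

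*Proof of Theorem B.* By (3) and Lemma 4, $P$ is proper.

Next we show that $dP$ is injective. Let $\xi=(\xi_i)$ lie in its kernel. Let $J_{ij}$ be the Jacobi field along the edge $c_{ij}:[0,1]\to\tilde M$ with end values $\xi_i,\xi_j$. Differentiating (1) gives $\sum_j\bar w_{ij}J_{ij}'(0)=0$. On each edge,
$$\tfrac12(|J|^2)''=|J'|^2-K\,|J\wedge\dot c|^2\ge0. \tag{4}$$
Therefore
$$0=\sum_j\bar w_{ij}\langle\xi_i,J_{ij}'(0)\rangle\le\tfrac12\sum_j\bar w_{ij}\big(|\xi_j|^2-|\xi_i|^2\big).$$
By the maximum principle, $|\xi_i|$ is constant. Equality then holds in (4) along every edge. So the $J_{ij}$ form a parallel vector field on the embedded graph.

Suppose $\xi\neq0$. If $K<0$, equality in (4) makes $\xi_i$ tangent to all edges at $i$, which is impossible. Otherwise every face $f$ has at most four sides, and Gauss–Bonnet gives $-2\pi<\int_fK\le0$. The parallel field makes the holonomy around $f$ trivial, so $\int_fK\in2\pi\mathbb Z$. Thus $\int_fK=0$ for all $f$, contradicting $\chi(M)<0$.

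So $P$ is a proper local diffeomorphism, and all its fibers have the same finite cardinality. By (3), $P^{-1}(0)$ is the critical set of the energy $\sum_e\ell_e^2$ on $\mathcal A$, where $e$ runs over the edges of $C$. This function is convex, and it is proper by Lemma 4(a). Its critical set is therefore nonempty and connected. Hence every fiber of $P$ is a single point. ∎

## 5. Proof of Theorem A

We use two standard facts.

* **(F1)** A $k$-manifold that is the union of a sequence of smooth closed $k$-balls, each in the interior of the next, is diffeomorphic to $\mathbb R^k$. This follows from the disc theorem [P].
* **(F2)** A product of two contractible open smooth manifolds of positive dimension, with total dimension at least $5$, is diffeomorphic to a Euclidean space [S].

### Negative Euler characteristic

Write $g=e^{2u}g_0$ with $g_0$ hyperbolic, and put $g_t=e^{2tu}g_0$. The curvature of $g_t$ is
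$$e^{-2tu}\big(-(1-t)+te^{2u}K\big),$$
which is negative for $t<1$.

The set $\mathcal X=\{(t,x):x\in X(C,g_t)\}$ is open in $[0,1]\times\mathcal A$, and the maps $P_t$ of Section 4 are jointly continuous on it. By (3) and Lemma 4, the set $\{(t,x)\in\mathcal X:|P_t(x)|\le R\}$ is compact for each $R$.

Let $Q\subset X(C,g)$ be compact, and choose $R>\max_Q|P_1|$. For $t<1$, Theorem B shows that $B_t=\{|P_t|\le R\}$ is a smooth closed ball. For $t$ near $1$, its interior contains $Q$.

Also $B_t\subset X(C,g)$ for $t$ near $1$. Otherwise, by the compactness above, points outside the open set $X(C,g)$ would converge to a point of it. So every compact subset of $X(C,g)$ lies in the interior of a smooth closed ball in $X(C,g)$, and (F1) applies.

### Zero Euler characteristic

By Gauss–Bonnet the metric is flat. Choose coordinates on $\tilde M=\mathbb R^2$ in which all elements of $\Gamma$ have linear part $\operatorname{diag}(1,\pm1)$. Put $r=2$ for the torus and $r=1$ for the Klein bottle.

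Translations in the first $r$ coordinates act on $\hat X$, and $Z(\Gamma)$ is a lattice in this group $\mathbb R^r$. So $X\cong(S^1)^r\times Y$, where $Y\subset\hat X$ is the slice on which the first $r$ coordinates of one chosen vertex vanish.

*The slice $Y$ is contractible.* We use the weight rescaling of Erickson and Lin [EL]. Split $\mathcal A=\mathcal A_1\times\mathcal A_2$ by coordinates; each factor is an affine space of dimension $n$. Put
$$\Delta_wy(i)=\sum_{j\sim i}w_{ij}(y_j-y_i).$$
For $k\le r$ and $y\in\mathcal A_k$, this is a function on $V$. Let $\mathcal W$ be the set of weights for which this function has sum zero, for all such $k$ and $y$. The set $\mathcal W$ is convex and contains $w\equiv1$.

Let $w\in\mathcal W$ and $k\le r$. By the maximum principle, the kernel of the linear part of $\Delta_w$ consists of the constants. So $\Delta_w$ maps $\mathcal A_k$ onto the functions of sum zero, and $\Delta_wy=0$ has a solution, unique up to a constant.

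For the second coordinate on the Klein bottle, the linear part of $\Delta_w$ acts on the $n$-dimensional space of functions that transform by the orientation character of $\Gamma$. A function in its kernel is constant, hence zero. So there is a unique solution in this case too.

With Proposition 2, we obtain a continuous map $\Phi:\mathcal W\to Y$ sending a weight to its balanced map.

Given $x\in Y$, let $w'=w(P(x))$. The operator $\Delta_{w'}$ on $\mathbb R^V$ generates an irreducible Markov chain. Its stationary distribution $\pi$ is positive, depends continuously on $x$, and satisfies $\sum_i\pi_i\Delta_{w'}h(i)=0$ for all $h\in\mathbb R^V$. For $k\le r$, each $y\in\mathcal A_k$ differs from the $k$-th coordinate of $x$ by such an $h$. Hence the weight $w_{ij}=\pi_iw'_{ij}$ lies in $\mathcal W$, and $\Phi(w)=x$. So $Y$ is a retract of a convex set.

*The slice $Y$ is Euclidean.* As in [BCH], fix the first coordinates. The inequalities of Lemma 1(b) are then affine in the second coordinates. So $Y$ projects onto an open set $Y_1\subset\mathbb R^{n-1}$, with open convex fibers in $\mathbb R^{n+1-r}$.

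A partition of unity gives a smooth section, which we translate to zero. Choose a smooth function $\phi\ge0$ on $Y_1\times\mathbb R^{n+1-r}$ with $\{\phi>0\}=Y$, and consider
$$(a,y)\longmapsto\bigg(a,\ \Big(1+|y|^2\Big(\int_0^1\frac{dt}{\phi(a,ty)}\Big)^2\Big)y\bigg).$$
On each ray in a fiber, the new radius has positive derivative and tends to infinity. So this map is a diffeomorphism $Y\to Y_1\times\mathbb R^{n+1-r}$. In particular, $Y_1$ is contractible.

If $n\le3$, then $Y_1$ has dimension at most two and is Euclidean. If $n\ge4$, apply (F2). In both cases $Y\cong\mathbb R^{2n-r}$. ∎

## 6. Proof of Theorem C

We start from a hyperbolic realization in which some triangles are degenerate. We then change the curvature along the edges so that the first variations of the signed heights of these triangles sum to zero. A much smaller perturbation then controls the sign of their total height.

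### Step 1. A hyperbolic octagon

Fix a small $\alpha>0$. For $\theta\in[\pi/4,\pi/3]$, consider two hyperbolic triangles:

* $FAB$, with angles $\theta,\alpha,\theta$ at $F,A,B$;
* $FOB$, with angles $\frac\pi2-\theta,\ \frac\pi2,\ \frac\pi2-\alpha-\theta$ at $F,O,B$.

Their sides $FB$ have equal length exactly when
$$\frac{2\cos^2(\alpha/2)}{\sin^2\theta}-1=\tan\theta\,\tan(\theta+\alpha).$$
For $\alpha=0$, the two sides of this equation are $3$ and $1$ at $\theta=\pi/4$, and $5/3$ and $3$ at $\theta=\pi/3$. So there is a solution for all small $\alpha$.

Glue the two triangles along $FB$, and reflect the resulting quadrilateral in the perpendicular lines $OF$ and $OB$. The four copies form an octagon $\Omega$ with center $O$. Its angles are $\pi,\alpha,\pi-2\alpha,\alpha$, repeated twice. All its sides have length $l$, where $\cosh l=\cot\theta\cot(\alpha/2)$.

Put $\kappa=(2\alpha/l)^2$. We take $\alpha$ so small that
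$$\alpha\le1/36,\qquad l\ge1,\qquad 2\kappa<\varepsilon .$$

### Step 2. The surface and the triangulation

Let $q=2\mathfrak g-2$ and $\Lambda=\{(i,j)\in\mathbb Z^2:i+3j\equiv0\bmod q\}$. The torus $\mathbb R^2/\Lambda$ is tiled by $q$ unit squares. Since $q$ is even, it has a double cover $M$ branched at their centers. This cover has genus $\mathfrak g$.

Each square lifts to an octagon. Identify it with $\Omega$ so that the southwest corners have angle $\pi$ and the northeast corners have angle $\pi-2\alpha$. The angles at each vertex sum to $2\pi$, so we obtain a hyperbolic metric $g_0$. The lifted grid $\Sigma$ has $\nu=2q$ vertices. Denote the neighbors of a vertex $v$ by $v^E,v^N,v^W,v^S$.

To define $T$, cut off both southwest corners of each octagon by topological diagonals, and cone the remaining hexagon from its center. Call the triangles $(v,v^E,v^N)$ *thin* and the others *central*. There are $3q$ vertices. At the given vertex positions, the geodesic thin triangles are degenerate and the central ones are positively oriented.

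The grid edges and diagonals project to the graph on $\mathbb Z/q$ with differences $\pm1,\pm3,\pm2$. This graph is simple for $q\ge8$, and the six corners of each hexagon are then distinct. So $T$ is simplicial for $\mathfrak g\ge5$. The lift of $T$ to the universal cover does not depend on $q$, so $T$ is a triangulation for every $\mathfrak g\ge2$. Local constructions below are made equivariantly in $\tilde M$.

The path $v^E,v,v^N$ is a geodesic segment $S_v$, which we parametrize by $s\in[-l,l]$. Every edge of $\Sigma$ lies in exactly one such segment. Let $n_v$ be the left unit normal along $S_v$. It points away from the octagon that has angle $\pi$ at $v$.

In a suitable positive orthonormal frame at $v$, the edges towards $v^E,v^N,v^W,v^S$ have directions
$$(-1,0),\quad(1,0),\quad(\cos\alpha,\sin\alpha),\quad(-\cos\alpha,\sin\alpha).$$
The segments ending at $v$ are $S_{v^W}$ and $S_{v^S}$. The three normals at $v$ are
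$$n_v=(0,1),\qquad n_{v^W}=(-\sin\alpha,\cos\alpha),\qquad n_{v^S}=(\sin\alpha,\cos\alpha). \tag{5}$$

### Step 3. A class of metrics without focal points

Call a smooth metric $g$ *$\delta$-admissible* if $\|g-g_0\|_{C^1}<\delta$, $K\le2\kappa$, and $K=-1$ outside the $\delta$-neighborhood of $\Sigma$.

**Lemma 5.** *For sufficiently small $\delta_0$, every $\delta_0$-admissible metric has no focal points and has Anosov geodesic flow. For every such metric, the central triangles remain positively oriented when their vertices move by less than $\delta_0$.*

*Proof.* Extend a segment $S_v$ past an endpoint as a $g_0$-geodesic. It enters an octagon at a corner of angle $\pi$, making angle $\alpha$ with a side. Up to symmetry, this corner is $F$ and this side is $FA$. Since $\alpha<\theta$, the geodesic runs inside $FAB$ until it meets $AB$ at a point $D$. The triangle $FAD$ is isosceles with base $FA$, so $|FD|>l/2$.

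Apart from isolated points, a $g_0$-line therefore meets the lift of $\Sigma$ in segments of length $2l$ separated by gaps longer than $l/2$. So every $g_0$-geodesic of length $3l$ spends time at least $l/2$ outside $\Sigma$.

If metrics converge to $g_0$ in $C^1$, their geodesics of bounded length have subsequences converging in $C^1$ to $g_0$-geodesics. Hence, for small $\delta_0$, every geodesic of length $3l$ of an admissible metric spends time at least $l/3$ in $\{K=-1\}$.

Along a unit-speed geodesic, let $J''+KJ=0$ with $J(0)=0$ and $J'(0)=1$. The function $u=J'/J$ starts at $+\infty$ and satisfies $u'=-u^2-K$. Suppose it first reaches $\sqrt\kappa/2$ at time $t_1$. Let $t_0<t_1$ be the last earlier time with $u=\sqrt\kappa$. On $[t_0,t_1]$ we have
$$u\le\sqrt\kappa,\qquad u'\ge-3\kappa+\mathbf 1_{\{K=-1\}}.$$
It follows that $t_1-t_0\ge1/(6\sqrt\kappa)=l/(12\alpha)\ge3l$. But then
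$$u(t_0+3l)\ge\sqrt\kappa-9\kappa l+l/3>\sqrt\kappa,$$
a contradiction. So $u$ stays positive, and there are no focal points. In particular, there are no conjugate points.

By Eberlein [E, §3], a closed surface without focal points has Anosov geodesic flow if every geodesic meets a point of negative curvature. That holds here.

The last assertion follows from the same convergence of geodesics, applied to the minimizing segments between vertices in $\tilde M$. ∎

Fix such a $\delta_0$, so small that admissible metrics lie in the prescribed neighborhood of $g_0$.

### Step 4. The first change of metric

There is a smooth even function $k:\mathbb R\to[-1,\kappa]$, with $1+k$ compactly supported in $\{0<|s|<l\}$, such that the solution of
$$J''+kJ=0 \tag{6}$$
with $J_*(0)=1$ and $J_*'(0)=0$ satisfies $J_*(\pm l)=\cos\alpha$. Indeed, $k\equiv-1$ gives the value $\cosh l>1$. A function $k$ close to $\kappa$ in $L^1[-l,l]$ gives a value close to $\cos2\alpha<\cos\alpha$. Interpolate between the two.

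Since $2l\sqrt\kappa<\pi$, Sturm comparison shows that $J_*>0$ on $[-l,l]$, and that nonzero solutions of (6) have at most one zero there. Consequently the Dirichlet problem is uniquely solvable, and
$$Z''+kZ=h,\quad Z(\pm l)=0\quad\Longrightarrow\quad Z(0)=-\int_{-l}^l\mathcal G h\,ds. \tag{7}$$
Here the Green function $\mathcal G$ is continuous and is positive on $(-l,l)$.

For small $\delta>0$, choose a smooth even function $\phi$ supported in $(-\delta,\delta)$, equal to $y^2/2$ near $0$, with $-\delta\le\phi''\le1$. To construct $\phi''$ on $[0,\delta)$, take a very narrow cutoff function at $0$. Then cancel its integral and first moment by small multiples of two fixed bumps in $(\delta/2,\delta)$.

In Fermi coordinates along $S_v$ with $\partial_y=n_v$, we have $g_0=dy^2+\cosh^2y\,ds^2$. Define $g_1$ by replacing $\cosh y$, for every $v$, with
$$f(s,y)=\cosh y-(1+k(s))\phi(y).$$
For small $\delta$ these changes have disjoint supports, and each support avoids the other segments. As $\delta\to0$, we have $g_1\to g_0$ in $C^1$. The curvature is
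$$-\frac{f_{yy}}f=\frac{-\cosh y+(1+k)\phi''}{f}\in[-1-O(\delta),\ \kappa+O(\delta)].$$
Fix $\delta$ so that $g_1$ is $\delta_0$-admissible and $-1-\varepsilon<K<2\kappa$.

### Step 5. A linear identity

Let $\xi=(\xi_v)\in\bigoplus_vT_vM\cong\mathbb R^{2\nu}$, where $v$ runs over the vertices of $\Sigma$. Let $J_v=J_v^\xi$ solve (6) with
$$J_v(-l)=\langle\xi_{v^E},n_v\rangle,\qquad J_v(l)=\langle\xi_{v^N},n_v\rangle .$$
Put $L_v(\xi)=\langle\xi_v,n_v\rangle-J_v(0)$.

The even part of $J_v$ is $J_v(0)J_*$, so
$$J_v(0)=\frac{J_v(-l)+J_v(l)}{2\cos\alpha}.$$
By (5), $n_{v^W}+n_{v^S}=2\cos\alpha\;n_v$ at $v$. Summing over the segments and regrouping by endpoints gives
$$\sum_vL_v(\xi)=0\qquad\text{for all }\xi. \tag{8}$$

The $2\nu$ numbers $z_v^\pm=J_v(\pm l/2)$ are linear coordinates for $\xi$. Indeed, if they all vanish, then every $J_v$ vanishes. So each $\xi_v$ is orthogonal to both $n_{v^W}$ and $n_{v^S}$, and is zero.

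For $c=1,\dots,m$, let $Q_c$ be the cube defined by $|z_v^\pm-c|\le\frac12$ for all coordinates. These cubes have disjoint interiors. By (5), the vector $\xi^c$ with $\xi_v^c=c\,n_v/J_*(l/2)$ has $J_v=cJ_*/J_*(l/2)$. So $\xi^c$ is the center of $Q_c$, and
$$L_v(\xi^c)=0\qquad\text{for all }v. \tag{9}$$

### Step 6. The second change of metric

Let $\sigma(z)=1-4\nu\sin^2(\pi z)$. At $\xi^c$, every $\sigma(z_v^\pm)$ equals $1$. On $\partial Q_c$, the sum of these $2\nu$ numbers is at most $-2\nu$.

Choose a smooth $\psi\ge0$ supported near $\pm l/2$ so that $\mathcal G\psi\,ds$ approximates the sum of the unit masses at these two points. Put
$$I_v(\xi)=\int_{-l}^l\mathcal G(s)\psi(s)\,\sigma\big(J_v^\xi(s)\big)\,ds .$$
If the approximation is close enough, then by compactness, for all $c\le m$,
$$I_v(\xi^c)>0\ \text{ for all }v,\qquad\quad\sum_vI_v\le-1\ \text{ on }\partial Q_c. \tag{10}$$

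Choose $\tau\in C_c^\infty(\mathbb R)$ with $\tau'=\sigma$ on an open interval containing all values $J_v^\xi(s)$ for $|s|\le l$ and $\xi\in\bigcup_cQ_c$. For small $t>0$, define $g$ by replacing $f$, along every $S_v$, with
$$\hat f(s,y)=f(s,y)+t^5\psi(s)\,\tau(y/t^2).$$
The added term is $O(t)$ in $C^2$ and is supported where $|y|=O(t^2)$. So for small $t$, the metric $g$ is $\delta_0$-admissible and satisfies assertion 1 of Theorem C. Lemma 5 gives assertion 2.

### Step 7. Counting components

Write the positions of the vertices of $\Sigma$ in $\tilde M$ as $x_v=\exp^{g_0}_v(t^2\xi_v)$. This defines a continuous map $\xi:\mathcal A\to\mathbb R^{2\nu}$. The estimates below are uniform for $\xi\in\bigcup_cQ_c$.

A graph $y=Y(s)$ is an unparametrized geodesic of $dy^2+\hat f^2ds^2$ exactly when
$$Y''=\hat f\hat f_y+\frac{\hat f_sY'+2\hat f_yY'^2}{\hat f}.$$
Put $Y=t^2Z$. At the point $(s,t^2Z)$ we have
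$$\hat f=1+O(t^4),\qquad \hat f_s=O(t^4),\qquad \hat f_y=-t^2kZ+t^3\psi\,\tau'(Z)+O(t^4).$$
So the equation becomes
$$Z''+kZ=t\,\psi\,\tau'(Z)+t^2R(s,Z,Z',t),$$
where $R$ is smooth, including at $t=0$.

In the coordinates along $S_v$, the points $x_{v^E}$ and $x_{v^N}$ are
$$\big(\mp l+O(t^2),\ t^2J_v(\mp l)+O(t^4)\big),$$
and $x_v=\big(O(t^2),\ t^2\langle\xi_v,n_v\rangle+O(t^4)\big)$. All of these depend smoothly on $(t,\xi)$.

At $t=0$ the boundary value problem for $Z$ is the nondegenerate Dirichlet problem for (6). By the implicit function theorem, the unique geodesic from $x_{v^E}$ to $x_{v^N}$ is given by
$$Z=J_v+tZ_1+O(t^2),\qquad Z_1''+kZ_1=\psi\,\sigma(J_v),\qquad Z_1(\pm l)=0.$$
By (7), $Z_1(0)=-I_v(\xi)$. Hence the signed height of $x_v$ above this geodesic, measured in the $y$-direction, is
$$H_v=t^2\big(L_v(\xi)+tI_v(\xi)+O(t^2)\big).$$
The thin triangle $(v,v^E,v^N)$ is positively oriented exactly when $H_v>0$.

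Take $t$ small. At $\xi=\xi^c$, all the $H_v$ are positive by (9) and (10). Leave the octagon centers in place. The central triangles are then positively oriented by Lemma 5. So by Lemma 1(b), $X(T,g)$ contains a point with $\xi=\xi^c$.

On $\partial Q_c$, (8) and (10) give
$$\sum_vH_v\le-t^3+O(t^4)<0 .$$
So no point of $X(T,g)$ has $\xi\in\partial Q_c$.

Thus $\xi(X(T,g))$ contains the center of each of the $m$ cubes and avoids their boundaries. Therefore $X(T,g)$ has at least $m$ components. ∎
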